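# Lowering the Nadel exponent of the Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein proved that on an $n$-dimensional Fano manifold without a Kähler–Einstein metric, the Kähler–Ricci flow produces proper multiplier ideal sheaves for all exponents $\gamma>n/(n+1)$. For $n\ge2$ we extend this to $\gamma\ge(20n-1)/(20n+19)$, for every initial metric and every limit of the flow. The constant in Tian's $\alpha$-invariant criterion drops by the same amount. We also bound the exponent in terms of the greatest Ricci lower bound, disprove the refinement that Rubinstein asked about, and show that the optimal exponent is $1-(1+o(1))/n$.

## 1. Introduction

Let $X$ be a Fano manifold of dimension $n$. Let $\omega_t=\omega+i\partial\bar\partial\varphi_t\in2\pi c_1(X)$ solve
$$\partial_t\omega_t=\omega_t-\operatorname{Ric}\omega_t,\qquad \omega_0=\omega,$$
and normalize by $\int\varphi_t\,\omega^n=0$. A *flow limit* is an $L^1$ limit $\psi$ of a sequence $\varphi_{t_j}$ with $t_j\to\infty$. By compactness, every such sequence has a convergent subsequence. Put
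$$c(\psi)=\sup\Big\{\gamma:\int_Xe^{-\gamma\psi}\omega^n<\infty\Big\}.$$
Let $\beta(X)\in(0,1]$ be the supremum of all $b$ such that $\operatorname{Ric}\omega'\ge b\omega'$ for some Kähler form $\omega'\in2\pi c_1(X)$.

### Previous results

Suppose that $X$ has no Kähler–Einstein metric. Nadel [N] constructed proper multiplier ideal sheaves from the continuity method. Phong–Šešum–Sturm [PSS] obtained them from the flow for exponents $\gamma>1$. Rubinstein [R] showed that some flow limit satisfies $c(\psi)\le n/(n+1)$. As far as I know, this has remained the best general bound. Sano [Sa] computed the supports of these sheaves on certain toric manifolds.

For the continuity method the threshold improves to $t_0n/(n+1)$, where the blow-up time $t_0$ equals $\beta(X)$ [Sz]. Rubinstein [R, §3] asked whether the exponent for the flow can be lowered as well.

The number $n/(n+1)$ is also the constant in Tian's criterion [T]: if $\alpha_G(X)>n/(n+1)$ for a compact group $G\subset\operatorname{Aut}X$, then $X$ is Kähler–Einstein. Fujita [F1] added the case $\alpha(X)=n/(n+1)$ for smooth $X$ with $n\ge2$. Liu–Zhuang [LZ] showed that the constant is sharp for singular Fano varieties; further singular examples appear in [Ex].

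### New results

Set
$$\gamma_n=\frac{20n-1}{20n+19}=\frac n{n+1}-\frac1{(n+1)(20n+19)}.$$

**Theorem A.** *Let $X$ be a Fano manifold of dimension $n\ge2$ with no Kähler–Einstein metric, and let $\beta=\beta(X)$. For every initial metric, every flow limit satisfies*
$$c(\psi)\le\gamma(X):=\min\Big\{\gamma_n,\ \frac n{n+\beta-\log\beta}\Big\}.$$
*For every $\gamma\ge\gamma(X)$, the multiplier ideal sheaf $\mathcal I(\gamma\psi)$ is proper, and $H^q(X,\mathcal I(\gamma\psi)\otimes K_X^{-\lfloor\gamma\rfloor})=0$ for all $q\ge1$.*

**Corollary B.** *A Fano manifold of dimension $n\ge2$ with $\alpha_G(X)>\gamma_n$ for some compact $G\subset\operatorname{Aut}X$ is Kähler–Einstein.*

**Theorem C.**

1. *For every $\varepsilon>0$ there is a toric Fano manifold with $\beta(X)<\varepsilon$ and a flow on it all of whose limits have $c(\psi)>1-\varepsilon$.*
2. *Let $\gamma_n^*$ be the supremum of $c(\psi)$ over all flow limits on $n$-dimensional Fano manifolds without Kähler–Einstein metrics. Then $n(1-\gamma_n^*)\to1$.*

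Thus the exponent can always be lowered when $n\geq2$, but in general not to $\beta(X)n/(n+1)$. By (2), any improvement of $n/(n+1)$ depending only on $n$ has size $o(1/n)$. I do not claim that the constant $20$ is optimal.

The proof attaches to $\psi$ a valuation whose degeneration is weighted K-semistable. If $c(\psi)$ is close to $n/(n+1)$, the Okounkov bodies of this degeneration are close to pyramids. Fujita [F1] treated the exact equality case. The new ingredients are two convex-geometric inequalities that exclude approximate pyramids. The second uses a function of small weight, in the spirit of the Lichnerowicz obstruction [GMSY]. Smoothness of $X$ supplies that function.

## 2. Two inequalities for convex bodies

Let $\Delta\subset\mathbb R^n$, $n\ge2$, be a convex body containing $0$. Let $\lambda$ be a linear function that is nonnegative on $\Delta$, with maximum $T>0$. Fix $\theta\ge0$. Write $\mathbb E$ and $\Pr$ for expectation and probability under the probability measure $C^{-1}e^{-\theta\lambda}d\zeta$ on $\Delta$. Put
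$$A=\mathbb E\lambda,\quad B=T-A,\quad N=A/B,\quad\kappa=n-N,\quad x=(T-\lambda)/B.$$
Then $x\ge0$, $\mathbb Ex=1$ and $A/T=N/(N+1)$. In particular,
$$\kappa\ge1/20\iff A/T\le\gamma_n.$$

Let $\mathbf n$ be the outer unit normal. For every $p\in\Delta$ we have $\langle p,\mathbf n\rangle\le\langle\zeta,\mathbf n\rangle$ on $\partial\Delta$. Hence $dm=C^{-1}e^{-\theta\lambda}\langle\zeta,\mathbf n\rangle\,dS$ is a nonnegative measure. The divergence theorem gives
$$\int dm=n-\theta A,\qquad\int x\,dm=\kappa-\theta\,\mathbb E[\lambda x].\tag{1}$$
In particular, $\kappa\ge0$.

Write points of $\Delta$ as $\zeta=rq$, where $0\le r\le1$ and $q$ is the far endpoint in $\Delta$ of a ray from $0$. On each ray, $r$ has conditional density proportional to $r^{n-1}e^{-\theta r\lambda(q)}$. Therefore
$$x\ge(N+1)(1-r),\qquad\Pr(r\le t\mid q)\ge t^n,\qquad\mathbb E[1-r\mid q]\ge\frac1{n+1}\tag{2}$$
for $0\le t\le 1$. The last inequality is strict if $\theta\lambda(q)>0$.

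**Lemma 1.** *Suppose that the first $d\geq1$ coordinates are nonnegative on $\Delta$, and that their sum $u$ satisfies $\mathbb Eu\le d$. Suppose also that $\lambda$ vanishes on $\mathbb R^d\times\{0\}$, and that $\Delta$ contains a convex body $\Delta_0\subset\mathbb R^d\times\{0\}$ of $d$-dimensional volume at least $1/d!$. Then $\kappa\ge2/9$.*

*Proof.* We may assume $\kappa\le1$. Slice $\Delta$ parallel to $\mathbb R^d\times\{0\}$. Let $\Sigma$ denote the slice through a given point, and $\bar u$ the average of $u$ on it. Among subsets of the positive orthant with given volume, a simplex $\{u\le h\}$ minimizes the average of $u$. Hence
$$\Big(\frac{|\Delta_0|}{|\Sigma|}\Big)^{1/d}\ge(d!\,|\Sigma|)^{-1/d}\ge\frac d{(d+1)\bar u}.$$
By Brunn–Minkowski,
$$|\Sigma+\epsilon\Delta_0|\ge|\Sigma|\Big(1+\frac{\epsilon d^2}{(d+1)\bar u}\Big).$$

Integrate $(T-\lambda)_+e^{-\theta\lambda}/(BC)$ over both sides of the inclusion $\Delta+\epsilon\Delta_0\subset(1+\epsilon)\Delta$. Comparing first-order terms in $\epsilon$ gives
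$$\frac{d^2}{d+1}\,\mathbb E[x/\bar u]\le\kappa-\theta\,\mathbb E[\lambda x]\le\kappa.$$

By (2), $\Pr(x\ge t)\ge(1-t/(N+1))^n\ge1-t$ for $0\le t\le1$. So $\mathbb E\sqrt x\ge2/3$. Cauchy–Schwarz gives $\mathbb E[x/\bar u]\ge(\mathbb E\sqrt x)^2/\mathbb Eu\ge4/(9d)$. Thus $\kappa\ge\frac{4d}{9(d+1)}\ge\frac29$. ∎

**Lemma 2.** *Let $u$ be an affine function that is nonnegative on $\Delta$, with $\mathbb Eu\le1$ and $b:=u(0)\in[1,n]$. Suppose that some $p\in\Delta$ satisfies $u(p)=0$ and $0<\lambda(p)\le bA/n$. Then $\kappa\ge1/20$.*

*Proof.* Suppose $\kappa<1/20$. Put $a=\lambda(p)/b$. Then $a\le A/n\le B$ and $\lambda(p)\le A$. Define the linear function
$$y=\frac{b(1-\lambda/T)-u}{1-\lambda(p)/T}.$$
Using $u\ge0$, $\lambda(p)\le A$ and $\lambda(p)\le bB$, we get
$$y(p)=b,\qquad y\le bx\ \text{ on }\Delta,\qquad\mathbb Ey\ge-1.$$

*Step 1: $\Pr(y>0)\le\kappa$.* Let $\phi=\min(y_+,\lambda/a)/b$. Then $0\le\phi\le x$, and $p\cdot\nabla\phi=\mathbf 1_{y>0}$ almost everywhere.

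We also have $\lambda(p)\phi\le\lambda x$. Where $\lambda\ge\lambda(p)$, this follows from $\phi\le x$. Elsewhere $x\ge1$ and $\lambda(p)\phi\le\lambda$.

The divergence theorem for the field $\phi p$, together with (1), gives
$$\Pr(y>0)-\theta\lambda(p)\,\mathbb E\phi\le\int\phi\,dm\le\kappa-\theta\,\mathbb E[\lambda x].$$
The claim follows.

*Step 2: weighted estimates.* Put $\rho=(N+1)/(n+1)=1-\kappa/(n+1)$. By (2), $\mathbb E[x\mathbf 1_\Omega]\ge\rho\Pr(\Omega)$ for every cone $\Omega$ with vertex $0$. Taking $\Omega=\{y\le0\}$ gives
$$\mathbb E[x\mathbf 1_{y>0}]\le1-\rho(1-\kappa)\le4\kappa/3.\tag{3}$$

Put $\eta=Ay/\lambda$. The linear function $y+\lambda/A$ has nonnegative mean. Grünbaum's inequality for log-concave probability measures [LV] says that a half-space containing the barycenter has probability at least $1/e$. Hence
$$\mathbb E[x\mathbf 1_{\eta>-1}]\ge\rho/e.\tag{4}$$

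*Step 3: comparison of (3) and (4).* Consider the vector field $Y=(\lambda p/b-a\zeta)/A$. Direct computation gives
$$Y\cdot\nabla\lambda=0,\qquad\operatorname{div}Y=-(n-1)a/A\ge-1,\qquad Y\cdot\nabla\eta=1-ay/\lambda.$$
Since $b\ge1$, we also have $\langle Y,\mathbf n\rangle\le(T/A)\langle\zeta,\mathbf n\rangle$ on $\partial\Delta$.

Let $\chi(\eta)$ equal $0$ for $\eta\le-1$, equal $e^{\eta+1}-1$ on $[-1,0]$, and equal $e-1$ for $\eta\ge0$. Wherever $\chi'\ne0$ we have $Y\cdot\nabla\eta\ge1$.

Apply the divergence theorem to $x\chi(\eta)Y$ on $\Delta\cap\{\lambda\ge\epsilon\}$. There is no flux through $\{\lambda=\epsilon\}$. Letting $\epsilon\to0$ and using (1), we obtain
$$\mathbb E[x(\chi'-\chi)]\le(e-1)\frac TA\,\kappa.$$

Now $\chi'-\chi=\mathbf 1_{\eta>-1}-e\,\mathbf 1_{y>0}$ almost everywhere, and $T/A=1+1/N\le59/39$. By (3) and (4),
$$0.36<\frac{59}{60e}\le\frac\rho e\le\Big(\frac{4e}3+\frac{59(e-1)}{39}\Big)\kappa<0.32.$$
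This is a contradiction. ∎

## 3. A gap theorem for valuations

Put $R_m=H^0(X,-mK_X)$ and $V=(-K_X)^n$. For a valuation $v$, let $A_X(v)$ be its log discrepancy, and let
$$T(v)=\sup\{v(f)/m:m\geq1,\ 0\ne f\in R_m\}.$$
Let $\mathrm{DH}_v$ be the limiting distribution of the values $v(f)/m$ on bases of $R_m$ compatible with $v$.

Call a nontrivial valuation $v$ *balanced with parameter* $\theta\in\{0,1\}$ if the following conditions hold.

* **(V1)** In sufficiently divisible degrees, $\operatorname{gr}_v\bigoplus R_m$ is finitely generated and is the anticanonical ring of a $\mathbb Q$-Fano variety $X_0$. The value group $\Gamma\subset\mathbb R$ is then the character lattice of a torus $\mathbb T$ acting faithfully on $X_0$.
* **(V2)** $A_X(v)=\int\lambda e^{-\theta\lambda}d\mathrm{DH}_v\big/\int e^{-\theta\lambda}d\mathrm{DH}_v$.
* **(V3)** Every $\mathbb T$-invariant divisorial valuation $w$ on $X_0$ satisfies
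$$A_{X_0}(w)\ge\lim_m\frac{\sum_ie^{-\theta\lambda_i/m}\,w(f_i)/m}{\sum_ie^{-\theta\lambda_i/m}}.$$
Here $(f_i)$ is a homogeneous basis of $\operatorname{gr}_vR_m$ compatible with $w$, with weights $\lambda_i\in\Gamma$.
* **(V4)** If $\theta=0$, then $X$ and $X_0$ are K-semistable.

**Theorem 3.** *Let $X\not\cong\mathbb P^n$ be a Fano manifold of dimension $n\ge2$. Every balanced valuation on $X$ satisfies $A_X(v)\le\gamma_nT(v)$.*

*Proof.* Fix a sufficiently divisible $m$ such that the $m$-th Veronese subring of the graded ring is generated by $\operatorname{gr}_vR_m$. Choose a nonzero $\sigma\in\operatorname{gr}_vR_m$ of weight $0$.

**Okounkov bodies.** Some invariant open subset of $X_0$ has the form $\mathbb T\times U$. A homogeneous rational function on $X_0$ is thus a product $g\chi^\alpha$, with $g\in\mathbb C(U)$ and $\alpha\in\Gamma$.

Given a valuation $\nu_U$ of $\mathbb C(U)$ with value group $\mathbb Z^{\dim U}$, set $\nu(g\chi^\alpha)=(\nu_U(g),\alpha)\in\mathbb Z^n$. Let $\Delta$ be the closure of the set of points
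$$\nu(f/\sigma^k)/(km),\qquad0\ne f\in\operatorname{gr}_vR_{km}\text{ homogeneous}.$$
It is a convex body, and these points equidistribute in it as $k\to\infty$ [KK].

The inclusion $\Gamma\subset\mathbb R$ defines a linear function $\lambda\geq0$ on $\Delta$. We are now in the setting of §2, with $T=T(v)$ and, by (V2), $A=A_X(v)$.

Let $w$ be an invariant divisorial valuation such that $\nu_U$ refines $w|_{\mathbb C(U)}$. Then $w(f)/(km)$ is an affine function $u\ge0$ of the corresponding point of $\Delta$, and (V3) reads
$$\mathbb Eu\le A_{X_0}(w).\tag{5}$$

Assume for contradiction that $\kappa<1/20$. Let $Z$ be the center of $v$ on $X$.

**Case 1: $d=\dim Z\ge1$.** For large $k$, the weight-zero part of $\operatorname{gr}_vR_{km}$ is $H^0(Z,-kmK_X|_Z)$. Hence $\mathbb C(Z)\subset\mathbb C(U)$. Shrink $U$ so that it is smooth over the smooth locus of $Z$ and $\sigma$ has no zeros on $\mathbb T\times U$.

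At a point of $U$, choose local coordinates whose first $d$ members $z_1,\dots,z_d$ come from $Z$. Let $\nu_U$ be the least exponent in the Taylor expansion, where monomials are ordered first by total degree in $z_1,\dots,z_d$ and then lexicographically. Let $w$ be the order of vanishing along $\mathbb T\times\{z_1=\dots=z_d=0\}$.

Then $A_{X_0}(w)=d$. The first $d$ coordinates are nonnegative on $\Delta$, and $u$ is their sum. The weight-zero sections give an Okounkov body $\Delta_0\subset\mathbb R^d\times\{0\}$ of $-K_X|_Z$. Since $K_X$ is Cartier,
$$|\Delta_0|=\frac{(-K_X)^d\cdot Z}{d!}\ge\frac1{d!}.$$
By (5) and Lemma 1, $\kappa\ge2/9$, a contradiction.

**Case 2: $Z$ is a point $o$.** Put $D=\operatorname{div}(\sigma)/m\sim_{\mathbb Q}-K_{X_0}$.

*The divisor $D$ is integral.* Choose a basis $e_0,\dots,e_l$ of $R_m$ compatible with $v$, such that $e_0$ has initial form $\sigma$. Then $v(e_i)>0$ for $i>0$. The variety $X_0\subset\mathbb P^l$ is the Gröbner degeneration of $X$ with weights $v(e_i)$. Gröbner cones are rational, so we may replace these weights by integers $\xi_0=0$ and $\xi_1,\dots,\xi_l>0$. This gives a flat family $\mathcal X\to\mathbb A^1$ with central fiber $X_0$, which is smooth along $X_0^{\rm reg}$.

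For any large $k$, choose $f\in R_k$ with $f(o)\ne0$. Write $f^m$ as a degree $k$ polynomial in the $e_i$. Its $e_0^k$ coefficient is nonzero. So it extends to a section on $\mathcal X$ whose restriction to $X_0$ is a nonzero multiple of $\sigma^k$. The divisor of this section has no vertical component, and all its multiplicities are divisible by $m$. Restricting to $X_0^{\rm reg}$ shows that $kD$ is integral. Taking two consecutive values of $k$ proves the claim.

*A function of small weight.* Since $X$ is smooth, $\operatorname{lct}(\mathfrak m_o)=n$. So some $f\in\mathfrak m_o$ has $0<v(f)\le A/n$. Write $f$ as a ratio of sections whose denominator does not vanish at $o$. The ratio $\operatorname{in}(f)$ of their initial forms is a nonconstant rational function on $X_0$ of weight $v(f)$. Its poles lie in $\operatorname{Supp}D$.

Let $\tau\in\mathbb Q_{>0}$ be maximal with $D+\tau\operatorname{div}(\operatorname{in}f)\ge0$. Choose a polar component $F$ of $\operatorname{in}(f)$ whose coefficient in this divisor is zero. Then $b=\operatorname{ord}_FD$ is a positive integer, and $\tau\le b$.

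The valuation $w=\operatorname{ord}_F$ is invariant and has log discrepancy $1$. Its restriction to $\mathbb C(U)$ is trivial or divisorial, so we may choose a flag valuation $\nu_U$ refining it. The point $p=\tau\nu(\operatorname{in}f)$ lies in $\Delta$, and
$$u(0)=b,\qquad u(p)=0,\qquad0<\lambda(p)\le bA/n,\qquad\mathbb Eu\le1.$$
Lemma 2 excludes $b\le n$. Hence $b\ge n+1$.

*The remaining case is projective space.* On a ray we have $u(rq)=(1-r)b+ru(q)$. By (2), $1\ge\mathbb Eu\ge b/(n+1)$, so equality holds. Therefore $b=n+1$, $\theta=0$, and $\Delta$ is the pyramid with apex $0$ and base $Q=\Delta\cap\{u=0\}$. Consequently
$$\operatorname{vol}(-K_{X_0}-tF)=V\Big(1-\frac t{n+1}\Big)^n\qquad(0\le t\le n+1).$$
The derivative of the left side at $0$ is $-n(-K_{X_0})^{n-1}\cdot F$ [BFJ]. Thus $(n+1)F\le D$ has the same degree as $D$, and so
$$D=(n+1)F.$$

The mean of $\lambda$ on $Q$ is $(n+1)A/n$. On an $(n-1)$-dimensional convex body, a nonnegative affine function is at most $n$ times its mean. Applying this to $T-\lambda$ gives $\lambda\ge T':=T-\kappa B$ on $Q$.

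Let $g\in\mathcal O_{X,o}$, and suppose that $\operatorname{in}(g)$ has a pole of order $j>0$ along $F$. Then $(n+1)\nu(\operatorname{in}g)/j\in Q$, so $j\le(n+1)v(g)/T'$. It follows that $\sigma^k\operatorname{in}(g)$ is a regular section whenever $v(g)<kmT'$. Hence
$$\dim R_{km}\ge\dim\mathcal O_{X,o}/\{g:v(g)\ge kmT'\},$$
and in the limit $V\ge T'^{\,n}\operatorname{vol}(v)$.

We use three known facts about the normalized volume $\widehat{\operatorname{vol}}=\inf_v A(v)^n\operatorname{vol}(v)$ of a klt point.

* It is at most $n^n$, with equality at smooth points [LX].
* At every point of a K-semistable $\mathbb Q$-Fano variety of volume $V$, it is at least $(\frac n{n+1})^nV$ [Liu].
* It is multiplied by the degree under a finite quasi-étale Galois cover of germs [XZ].

The first fact, applied at $o$, gives
$$V\ge\Big(\frac{nT'}A\Big)^n=\Big(n+\frac{n(1-\kappa)}N\Big)^n\ge(n+1-\kappa)^n>\tfrac12(n+1)^n.$$
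Apply the three facts to the local index-one covers of the $\mathbb Q$-Cartier divisor $F$ on $X_0$. Its Cartier index at each point is at most $(n+1)^n/V<2$. So $F$ is Cartier, and $V=(n+1)^nF^n\ge(n+1)^n$.

The only K-semistable Fano manifold of volume at least $(n+1)^n$ is $\mathbb P^n$ [F2]. This contradiction finishes the proof. ∎

## 4. From flow limits to valuations

Let $h$ be a metric on $-K_X$ with curvature $\omega$. Let $\|\cdot\|_t$ be the $L^2$ norm on $R_m$ defined by $he^{-\varphi_t}$ and $\omega_t^n$. Rescaling these norms by positive functions of $t$ will not affect the argument. We use the following results, for $m$ sufficiently divisible.

**(F1)** (Chen–Wang [CW]; see also [CSW, §3].) The Bergman kernels of these norms are bounded above and below by positive constants along the flow. Along any sequence $t_j\to\infty$, the embeddings of $X$ by orthonormal bases subconverge in the Hilbert scheme. The limit is a $\mathbb Q$-Fano variety $X_\infty$ with a Kähler–Ricci soliton.

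**(F2)** (Chen–Sun–Wang [CSW, §§2–3].) Suppose that the soliton vector field is nonzero. After normalizing the norms, there are a splitting $R_m=\bigoplus U_i$ and numbers $d_1<d_2<\cdots$ such that
$$\Big\|\sum f_i\Big\|_t=e^{o(t)}\max_i\big(e^{d_it}\|f_i\|_0\big),$$
uniformly in $f_i\in U_i$.

**(F3)** (Dervan–Székelyhidi [DS], Han–Li [HL1], Blum–Liu–Xu–Zhuang [BLXZ].) In the situation of (F2), the filtration by growth rate is, up to translation and scaling, that of the unique valuation $v$ minimizing
$$H(v)=A_X(v)+\log\int e^{-\lambda}d\mathrm{DH}_v.$$
Slower growth corresponds to larger values of $v$. This valuation is nontrivial and satisfies (V1), and $X_0$ with its induced vector field is K-semistable. By the weighted valuative criterion ([HL2], [BLXZ, §4]), (V3) holds with $\theta=1$.

**Proposition 4.** *Suppose that $X$ is not Kähler–Einstein, and let $\psi$ be a flow limit. There are a balanced valuation $v$, an integer $m$, and a nonzero subspace $W\subset R_m$ with basis $(f_i)$, such that*
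$$\psi=\frac1m\log\sum|f_i|_h^2+O(1),\qquad v(f)=mT(v)\ \text{ for all }0\ne f\in W.$$
*In particular, $c(\psi)\le A_X(v)/T(v)$. If $X$ is not K-semistable, then $\theta=1$ and $v$ minimizes $H$.*

*Proof.* The first step follows the argument of McCleerey–Tosatti [MT] for the continuity method. Let $\varphi_{t_j}\to\psi$. Choose a $\|\cdot\|_0$-orthonormal basis $(e_{ij})_i$ that is orthogonal for $\|\cdot\|_{t_j}$, and put
$$a_{ij}=\frac{\min_k\|e_{kj}\|_{t_j}}{\|e_{ij}\|_{t_j}}\in(0,1].$$
By (F1) and the normalization of $\varphi_t$,
$$\varphi_{t_j}=\frac1m\log\sum_i|a_{ij}e_{ij}|_h^2+O(1).$$
Pass to a subsequence with $a_{ij}\to a_i$ and $e_{ij}\to e_i$. The formula for $\psi$ follows, with $W=\operatorname{span}\{e_i:a_i>0\}$.

*Suppose that the soliton vector field is nonzero.* Take $v$ from (F3). Differentiating $t\mapsto H(tv)$ at $t=1$ gives (V2), so $v$ is balanced with $\theta=1$.

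If $a_i>0$, then $\|e_{ij}\|_{t_j}\le e^{d_1t_j+o(t_j)}$. By (F2), the components of $e_{ij}$ outside $U_1$ tend to zero. Thus $W\subset U_1$. By finite generation, $U_1=\{f:v(f)\ge mT(v)\}$ for $m$ sufficiently divisible.

*Suppose that the soliton vector field is zero.* Then $X_\infty$ is Kähler–Einstein, so $X_\infty\not\cong X$. It is K-semistable [Be], and so is $X$, by openness of K-semistability [BLX].

Let $g_j:\mathbb C^{l+1}\to R_m$ send the standard basis to $(a_{ij}e_{ij})_i$. Then $g_j\to g_\infty$, whose image is $W$. The corresponding embedded copies of $X$ subconverge to $X_\infty$. Thus $(g_\infty,[X_\infty])$ lies in the closure of the graph of the algebraic map that sends a basis to its Hilbert point.

By curve selection, there are a local ring $\mathcal O$ of a smooth curve, with uniformizer $\pi$, and a generically invertible map $g:\mathcal O^{l+1}\to R_m\otimes\mathcal O$ with two properties. Its reduction modulo $\pi$ is $g_\infty$. The flat closure $\mathcal X'$ of the generic embedding defined by $g$ has special fiber $X_\infty$. The total space $\mathcal X'$ is normal and its special fiber is irreducible, so $\mathcal O_{\mathcal X'}(1)\cong\mathcal O_{\mathcal X'}(-mK_{\mathcal X'})$.

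Hence $X\times\operatorname{Spec}\mathcal O$ and $\mathcal X'$ are $\mathbb Q$-Gorenstein families of K-semistable Fano varieties with the same generic fiber. Put
$$\Lambda_k=R_{km}\otimes\mathcal O,\qquad\Lambda'_k=H^0(\mathcal X',\mathcal O_{\mathcal X'}(k)),\qquad\mathcal F^pR_{km}=\operatorname{im}(\Lambda_k\cap\pi^p\Lambda'_k\to R_{km}).$$
By Blum–Xu [BX], in the form of S-completeness [ABHX, Theorem 1.1], the filtration $\mathcal F$ defines a special test configuration of $X$ with K-semistable central fiber. In particular, its Futaki invariant is zero.

For large $k$, the module $\Lambda'_k$ is generated by degree $k$ monomials in the image of $g$. So $\Lambda'_k\subset\Lambda_k$, and $\mathcal F^1R_{km}=0$. Moreover $f^k\in\mathcal F^0R_{km}$ for $f\in W$. The filtration is nontrivial, since otherwise $\Lambda'_k=\Lambda_k$ for all large divisible $k$, and $X_\infty\cong X$.

The filtration of a nontrivial special test configuration is a translate of the filtration of a divisorial valuation $v$. Its Futaki invariant is $A_X(v)-\int\lambda\,d\mathrm{DH}_v$ [BHJ, F3, Li]. So $v$ is balanced with $\theta=0$, where (V3) is the valuative criterion for $X_0$ [F3, Li]. For $0\ne f\in W$, the powers $f^k$ lie in the top step of the filtration. Hence $v(f)=mT(v)$.

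Finally, let $\mathfrak b$ be the base ideal of $W$. Then
$$c(\psi)=m\operatorname{lct}(\mathfrak b)\le\frac{mA_X(v)}{v(\mathfrak b)}=\frac{A_X(v)}{T(v)}.\qquad∎$$

## 5. Proofs of Theorem A and Corollary B

Since $\mathbb P^n$ is Kähler–Einstein, Proposition 4 and Theorem 3 give $c(\psi)\le\gamma_n$.

For the second bound we may assume $\beta<1$. By [BBJ], $\beta=\inf_wA_X(w)/S(w)$, where $w$ ranges over divisorial valuations and $S(w)$ is the mean of $\mathrm{DH}_w$. In particular $X$ is not K-semistable, so the valuation $v$ of Proposition 4 minimizes $H$.

Fix $w$ with $\delta:=A_X(w)/S(w)<1$, and write $S=S(w)$. The function $P(t)=\mathrm{DH}_w([t,\infty))$ is log-concave, with $P(0)=1$ and $\int_0^\infty P=S$. So $P(t)-e^{-t/S}$ has integral zero and changes sign once, from nonnegative to nonpositive. For $a>0$ this gives
$$\int e^{-a\lambda}d\mathrm{DH}_w=1-a\int_0^\infty e^{-at}P(t)\,dt\le\frac1{1+aS}.$$
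Taking $aS=1/\delta-1$ yields $H(aw)\le1-\delta+\log\delta$. Letting $\delta\to\beta$, we get $H(v)\le-h_0$, where $h_0=\beta-1-\log\beta>0$.

Write $A=A_X(v)$ and $T=T(v)$. Jensen's inequality gives $S(v)\ge A+h_0$. Apply (1) to an Okounkov body of $v$. With $\theta=0$ it gives $S(v)\le nT/(n+1)$, and with $\theta=1$ it gives $A\le n$. Therefore
$$\frac TA\ge\frac{n+1}n\Big(1+\frac{h_0}n\Big)\ge\frac{n+\beta-\log\beta}n.$$
This proves $c(\psi)\le\gamma(X)$.

By Proposition 4, $\mathcal I(\gamma\psi)$ is the algebraic multiplier ideal of $\mathfrak b^{\gamma/m}$. It is nonzero, and it differs from $\mathcal O_X$ for every $\gamma\ge c(\psi)$. The vanishing statement follows from Nadel's theorem [N], since
$$(\lfloor\gamma\rfloor+1)\omega+\gamma\, i\partial\bar\partial\psi\ge(\lfloor\gamma\rfloor+1-\gamma)\omega>0.$$
This proves Theorem A. ∎

For Corollary B, recall that $\alpha_G(X)$ is the supremum of all $\alpha$ for which $\int e^{-\alpha(\varphi-\sup\varphi)}\omega^n$ is bounded over $G$-invariant Kähler potentials. Suppose that $X$ is not Kähler–Einstein, and start the flow at a $G$-invariant metric. The potentials are $G$-invariant, so Fatou's lemma gives $\alpha_G(X)\le c(\psi)\le\gamma_n$. ∎

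## 6. Examples: proof of Theorem C

In both examples we start the flow at a Kähler–Ricci soliton with nonzero vector field. The flow is then pullback by a one-parameter group of automorphisms, and the norms $\|\cdot\|_t$ are exactly exponential on its weight spaces. So, for every flow limit, the space $W$ of Proposition 4 is the whole weight space on which $\lambda$ is maximal. Projective bundles parametrize quotient lines.

### Proof of (1)

Fix $r\ge1$, and put $q=r+2$ and $M=3q^2$. On the triangle $\{s,t\ge0,\ s+t\le q\}$, the functions
$$\ell_1=1-\frac{s-1}q-\frac{t-1}M,\qquad\ell_2=1+\frac{t-1}{M+1}$$
are positive. For $k+1$ divisible by $M(M+1)$, let $X$ be the projectivization over $\mathbb P^k\times\mathbb P^k$ of
$$\mathcal O^{\oplus r}\oplus\mathcal O\big(-\tfrac{k+1}q,0\big)\oplus\mathcal O\big(-\tfrac{k+1}M,\tfrac{k+1}{M+1}\big).$$

A section of $-mK_X$ is a sum of fiber monomials of degree $mq$. If the last two exponents of a monomial are $ms$ and $mt$, its coefficient is a section of $\mathcal O(m(k+1)\ell_1,m(k+1)\ell_2)$. Thus $X$ is a toric Fano manifold. Lebesgue measure on its polytope pushes forward to a multiple of
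$$e^{k\Phi}(q-s-t)^{r-1}\,ds\,dt,\qquad\Phi=\log\ell_1+\log\ell_2.\tag{6}$$

The concave function $\Phi$ is strictly decreasing in $s$. Also
$$\partial_t\Phi(0,t)=\frac1{M+t}-\frac1{M+3q+1-t}>0\qquad(0\le t\le q).$$
So (6) concentrates at $(0,q)$ as $k\to\infty$. The toric divisor defined by the last fiber coordinate has log discrepancy $1$, and its $S$-invariant is the mean of $t$. Hence $\limsup_k\beta(X)\le1/q$.

By Wang–Zhu [WZ], $X$ has a soliton. Its weight $e^{-\lambda}$ is the unique exponential weight, up to a constant factor, that moves the barycenter of the polytope to its interior lattice point. By symmetry, $\lambda=\langle\xi_k,z\rangle+\text{const}$, where $z=(s,t)$ and the weighted barycenter of (6) is $z_0=(1,1)$. Equivalently, $\xi_k/k$ minimizes the convex function
$$\eta\mapsto\frac1k\log\int e^{k(\Phi-\langle\eta,z-z_0\rangle)}(q-s-t)^{r-1}\,ds\,dt.$$
These functions converge pointwise to $\max_z(\Phi(z)-\langle\eta,z-z_0\rangle)$, whose unique minimizer is $\nabla\Phi(z_0)$. Therefore
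$$\frac{\xi_k}k\to\Big(-\frac1q,\ -\frac1{M(M+1)}\Big).$$

For large $k$, the function $\lambda$ is thus maximal exactly at $s=t=0$. The base ideal of $W$ is the $mq$-th power of the ideal of the first $r$ fiber coordinates. So $c(\psi)=r/(r+2)$. Taking first $r$ and then $k$ large proves (1). ∎

### Proof of (2)

Theorem A gives $\liminf n(1-\gamma_n^*)\ge1$. For the opposite bound, fix $M\ge2$ and let $k\gg M$. Let $\mathcal Q$ be the rank $k$ quotient bundle on $\mathbb P^k$, and put
$$X=\mathbb P\big(\mathcal O\oplus(\mathcal Q\otimes\mathbb C^M)\big),\qquad r=kM,\qquad c=k+1-M.$$
The anticanonical bundle $\mathcal O_X(r+1)\otimes\mathcal O_{\mathbb P^k}(c)$ is ample. The manifold $X$ compactifies a bundle of $k\times M$ matrices. Let $Z$ be its zero section, which has codimension $r$.

By Cauchy's formula,
$$R_m=\bigoplus_{|\mu|\le m(r+1)}H^0\big(\mathbb P^k,S_\mu\mathcal Q\otimes\mathcal O(mc)\big)\otimes S_\mu\mathbb C^M.$$
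By Borel–Weil this is multiplicity-free under $GL_{k+1}\times GL_M$, so $X$ is spherical. Its moment polytope is
$$\mu_1\ge\dots\ge\mu_M\ge0,\qquad|\mu|=\textstyle\sum\mu_i\le r+1.$$
By Weyl's dimension formula, the Duistermaat–Heckman density is proportional to
$$\varrho(\mu)=\prod_{i<j}(\mu_i-\mu_j)^2\prod_i\mu_i^{k-M}(c+\mu_i).$$

For $1\le l\le M$, the order of vanishing along the matrices of rank at most $M-l$ is the linear function $w_l=\sum_{j>M-l}\mu_j$. Its log discrepancy is the codimension $A_l=l(k-M+l)$. The valuation cone is that of the space of matrices, generated by $w_1,\dots,w_{M-1}$ and $\pm w_M$. Delcroix's criterion [De, Theorem A] therefore says that $X$ has a soliton with weight $e^{-a|\mu|}$ if, for the probability measure proportional to $e^{-a|\mu|}\varrho\,d\mu$,
$$\mathbb E|\mu|=r,\qquad\mathbb Ew_l<A_l\quad(1\le l<M).\tag{7}$$

When $a=0$, the density of $|\mu|$ on $[0,r+1]$ is $t^{r-1}$ times a strictly increasing function. Its mean therefore exceeds $r$. So the first condition in (7) holds for some $a>0$.

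For the second condition, fix $l<M$ and condition on $|\mu|=t$. The vector field
$$\sum_{j>M-l}\mu_j\partial_j-\frac{w_l}{|\mu|}\sum_j\mu_j\partial_j$$
is tangent to this slice, and $\varrho$ vanishes on the boundary of the slice. Integration by parts gives
$$\mathbb E_t\Big[\frac{w_l}t\Big(r+\sum_j\frac{\mu_j}{c+\mu_j}\Big)\Big]=A_l+\mathbb E_t\Big[\sum_{j>M-l}\frac{\mu_j}{c+\mu_j}-2\sum_{i\le M-l<j}\frac{\mu_j}{\mu_i-\mu_j}\Big].$$
Hence
$$\frac rt\,\mathbb E_tw_l\le A_l+l-2\,\mathbb E_t\frac{\mu_M}{\mu_1-\mu_M}.$$

As $k\to\infty$, the factor $\prod\mu_i^{k-M}$ forces $\mu/t\to(1/M,\dots,1/M)$ in probability. The convergence is uniform in $t\in(0,r+1]$, because $\prod(1+\mu_i/c)$ stays between $1$ and a constant depending only on $M$. So the last expectation tends to infinity uniformly in $t$. For large $k$ we get $\mathbb E_tw_l<A_lt/r$ for all $t$. Averaging over $t$ proves (7).

Since $a>0$, the space $W$ consists of the sections with $|\mu|=m(r+1)$. Its base ideal is $\mathcal I_Z^{m(r+1)}$, because $\mathcal Q$ is globally generated. Thus $c(\psi)=r/(r+1)$.

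Given a large $n$, take $k=\lfloor n/(M+1)\rfloor$, and multiply $X$ by a projective space to reach dimension $n$. The product soliton has the same value of $c(\psi)$. Hence
$$\limsup_n\,n(1-\gamma_n^*)\le\frac{M+1}M.$$
Letting $M\to\infty$ proves (2). ∎

## References

- [ABHX] J. Alper, H. Blum, D. Halpern-Leistner, C. Xu, *Reductivity of the automorphism group of K-polystable Fano varieties*, Invent. Math. 222 (2020).
- [BBJ] R. Berman, S. Boucksom, M. Jonsson, *A variational approach to the Yau–Tian–Donaldson conjecture*, J. Amer. Math. Soc. 34 (2021).
- [Be] R. Berman, *K-polystability of Q-Fano varieties admitting Kähler–Einstein metrics*, Invent. Math. 203 (2016).
- [BFJ] S. Boucksom, C. Favre, M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009).
- [BHJ] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs*, Ann. Inst. Fourier 67 (2017).
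- [BLX] H. Blum, Y. Liu, C. Xu, *Openness of K-semistability for Fano varieties*, Duke Math. J. 171 (2022).
- [BLXZ] H. Blum, Y. Liu, C. Xu, Z. Zhuang, *The existence of the Kähler–Ricci soliton degeneration*, Forum Math. Pi 11 (2023).
- [BX] H. Blum, C. Xu, *Uniqueness of K-polystable degenerations of Fano varieties*, Ann. of Math. 190 (2019).
- [CSW] X. Chen, S. Sun, B. Wang, *Kähler–Ricci flow, Kähler–Einstein metric, and K-stability*, Geom. Topol. 22 (2018).
- [CW] X. Chen, B. Wang, *Space of Ricci flows (II), Part B*, J. Differential Geom. 116 (2020).
- [De] T. Delcroix, *K-stability of Fano spherical varieties*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
- [DS] R. Dervan, G. Székelyhidi, *The Kähler–Ricci flow and optimal degenerations*, J. Differential Geom. 116 (2020).
- [Ex] *K-unstable varieties with large alpha-invariants*, arXiv:2612.13662.
- [F1] K. Fujita, *K-stability of Fano manifolds with not small alpha invariants*, J. Inst. Math. Jussieu 18 (2019).
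- [F2] K. Fujita, *Optimal bounds for the volumes of Kähler–Einstein Fano manifolds*, Amer. J. Math. 140 (2018).
- [F3] K. Fujita, *A valuative criterion for uniform K-stability of Q-Fano varieties*, J. Reine Angew. Math. 751 (2019).
- [GMSY] J. Gauntlett, D. Martelli, J. Sparks, S.-T. Yau, *Obstructions to the existence of Sasaki–Einstein metrics*, Comm. Math. Phys. 273 (2007).
- [HL1] J. Han, C. Li, *Algebraic uniqueness of Kähler–Ricci flow limits and optimal degenerations of Fano varieties*, Geom. Topol. 28 (2024).
- [HL2] J. Han, C. Li, *On the Yau–Tian–Donaldson conjecture for generalized Kähler–Ricci soliton equations*, Comm. Pure Appl. Math. 76 (2023).
- [KK] K. Kaveh, A. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).
- [Li] C. Li, *K-semistability is equivariant volume minimization*, Duke Math. J. 166 (2017).
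- [Liu] Y. Liu, *The volume of singular Kähler–Einstein Fano varieties*, Compos. Math. 154 (2018).
- [LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
- [LX] Y. Liu, C. Xu, *K-stability of cubic threefolds*, Duke Math. J. 168 (2019).
- [LZ] Y. Liu, Z. Zhuang, *On the sharpness of Tian's criterion for K-stability*, Nagoya Math. J. 245 (2022).
- [MT] N. McCleerey, V. Tosatti, *Pluricomplex Green's functions and Fano manifolds*, Épijournal Géom. Algébrique 3 (2019).
- [N] A. Nadel, *Multiplier ideal sheaves and Kähler–Einstein metrics of positive scalar curvature*, Ann. of Math. 132 (1990).
- [PSS] D. H. Phong, N. Šešum, J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007).
- [R] Y. A. Rubinstein, *On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow*, Trans. Amer. Math. Soc. 361 (2009).
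- [Sa] Y. Sano, *Multiplier ideal sheaves and the Kähler–Ricci flow on toric Fano manifolds with large symmetry*, arXiv:0811.1455.
- [Sz] G. Székelyhidi, *Greatest lower bounds on the Ricci curvature of Fano manifolds*, Compos. Math. 147 (2011).
- [T] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).
- [WZ] X.-J. Wang, X. Zhu, *Kähler–Ricci solitons on toric manifolds with positive first Chern class*, Adv. Math. 188 (2004).
- [XZ] C. Xu, Z. Zhuang, *Uniqueness of the minimizer of the normalized volume function*, Camb. J. Math. 9 (2021).
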